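\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Exm}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\newcommand{\UU}{\mathbb{U}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\Cobor}{\Cob^{\mathrm{or}}_p}

\title{Three-dimensional arithmetic field theories\\ are finite gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
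\begin{document}
\maketitle

\begin{abstract}
We construct a $(2+1)$-dimensional cobordism category out of $p$-profinite Poincar\'e spaces. Its objects include surfaces and local fields, and its morphisms include $3$-manifolds and rings of $S$-integers. For odd $p$ we determine all continuous unitary topological quantum field theories on this category. They are exactly the finite direct sums of twisted arithmetic Dijkgraaf--Witten theories whose gauge groups are finite $p$-groups. The gauge group is recovered from Atiyah's axioms alone. As a step in the proof we characterize the Dijkgraaf--Witten theories of $p$-groups, among unitary theories of smooth $3$-manifolds, by invariance under mod $p$ homology equivalence.
\end{abstract}

\section{Introduction}

A topological quantum field theory (TQFT), as axiomatized by Atiyah \cite{At}, computes invariants of manifolds by cutting them into pieces. In dimension three the best known examples come from finite groups \cite{DW,FQ} and from quantum groups \cite{Tu2}.

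Arithmetic topology compares number rings with $3$-manifolds and local fields with surfaces \cite{Mor}. Guided by this comparison, Kim \cite{Ki} carried the finite group theories over to number rings, and his arithmetic Chern--Simons theory was developed further in \cite{CKKPY,HKM}. Ben-Bassat and Gropper \cite{BG} went beyond individual examples. They axiomatized arithmetic TQFTs in terms of pro-$p$ Poincar\'e duality, and classified them in dimension $1+1$ by extended Frobenius algebras.

Number rings, however, live in dimension $2+1$. In that dimension no cobordism category is constructed in \cite{BG}, because an amalgam of pro-$p$ groups need not be proper. The basic question therefore remained: which arithmetic TQFTs exist? In particular, are there any besides the finite gauge theories?

In this article we answer this question for continuous unitary theories. We replace pro-$p$ groups by $p$-profinite spaces, which can always be glued, and obtain a category $\Cob^3_p$. Its spaces carry a character with values in $\UU=1+p\ZZ_p$, which for a field is the cyclotomic character. A TQFT on $\Cob_p^3$ is \emph{unitary} if reversing a cobordism gives the adjoint operator. It is \emph{continuous} if its value on each cobordism is determined by the character, some finite quotient of the fundamental group, and the image of the fundamental class (Definition \ref{Def:TQFT}).

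The gauge theories are as follows. A \emph{gauge datum} $(E,\omega)$ consists of a homomorphism of pro-$p$ groups $E\to\UU$, with finite kernel $\Gamma$ and open image, and a class $\omega\in H^3(E;\QQ_p/\ZZ_p(1))$. The theory $Z_{E,\omega}$ sums over the lifts to $E$ of the character, each weighted by its Chern--Simons invariant. Our main theorem says that there is nothing else.

\begin{Thm}\label{Thm:Main}
Let $p$ be an odd prime. Each $Z_{E,\omega}$ is a continuous unitary TQFT on $\Cob^3_p$, and every continuous unitary TQFT $Z$ on $\Cob^3_p$ is isomorphic to a finite direct sum of such theories. If $\dim Z(S^2)=1$, there is a single summand and $E\to\UU$ is surjective.
\end{Thm}

Part of the proof is a theorem about ordinary manifolds, in which no continuity is assumed. Call a map of closed connected oriented $3$-manifolds a \emph{$p$-equivalence} if it is an orientation preserving diffeomorphism over some ball and induces an isomorphism on $H_*(-;\FF_p)$. Call a TQFT \emph{$p$-local} if $Z(M)=Z(M')$ for every $p$-equivalence $M\to M'$.

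\begin{Thm}\label{Thm:Top}
Let $p$ be an odd prime. A unitary TQFT on smooth oriented $3$-dimensional cobordisms is $p$-local if and only if it is isomorphic to a finite direct sum of twisted Dijkgraaf--Witten theories of finite $p$-groups.
\end{Thm}

The Frobenius algebras of \cite{BG} come in continuous families. In dimension $2+1$ the situation is rigid, and the quantum invariants of $SU(2)$ have no pro-$p$ counterpart.

\begin{Cor}\label{Cor:Main}
Let $p$ be an odd prime.
\begin{enumerate}
\item A continuous unitary TQFT on $\Cob^3_p$ with $\dim Z(S^2)=1$ has $Z(S^3)=p^{-k}$ for some $k\geq0$. For each $k$ there are finitely many such theories up to isomorphism.
\item If the Turaev--Viro theory of a unitary fusion category $\mathcal A$ extends to any TQFT on $\Cob^3_p$, then $\dim\mathcal A$ is a power of $p$. In particular the Turaev--Viro theory of $SU(2)$ extends at no positive level.
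\end{enumerate}
\end{Cor}

The closest earlier result to Theorem \ref{Thm:Top} is due to Drinfeld, Gelaki, Nikshych and Ostrik \cite[Theorem 1.3]{DGNO}. They show that an integral modular category of dimension $p^{2n}$ and central charge $1$ is the center of a pointed category. We are given neither a modular category nor any information about dimensions. The dimensions come from the congruence
\[
\dim Z(\Sigma_{m+1})\equiv\dim Z(\Sigma_1)\pmod{p^m-1},
\]
which forces every term of the Verlinde formula to be a power of $p$. We then adapt the search for a Lagrangian subcategory in \cite{DGNO}, and M\"uger's theory of centralizers \cite{Mu}, to the algebra $Z(\Sigma_1)$. This gives an idempotent whose insertion along a knot behaves like the condition of trivial holonomy. The group is recovered from these insertions by linear independence of characters.

To pass to arithmetic, we make the idempotent invariant under $\UU$ and approximate Poincar\'e spaces by manifolds reglued along a surface. The approximation uses surgery in the way that Turaev \cite{Tu1}, Cochran--Gerges--Orr \cite{CGO} and Sawin--Wood \cite{SW} use it in the oriented case. We also use the principle that a unitary theory is determined by its values on closed manifolds, which McNamara and Wang \cite{MW} establish in great generality.

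We do not treat $p=2$, nor theories that are non-unitary or discontinuous. Unitarity cannot be dropped from Theorem \ref{Thm:Top}; see Remark \ref{Rem:nonunitary}.

\subsection*{Outline of the paper}
Section \ref{sect:prelim} introduces pro-$p$ Poincar\'e spaces and the arithmetic examples. The cobordism category and the theories $Z_{E,\omega}$ are defined in Section \ref{sect:defs}. Section \ref{sect:structure} analyzes $p$-local theories and proves Theorem \ref{Thm:Top}. Section \ref{sect:approx} contains the approximation result. In Section \ref{sect:proof} we prove Theorem \ref{Thm:Main} and Corollary \ref{Cor:Main}, and write out the resulting formulas for global fields. Appendix \ref{App} proves a Tannakian lemma.

\subsection*{Notation and conventions}
The prime $p$ is odd throughout. The group $\UU\cong\ZZ_p$ acts on $\QQ_p/\ZZ_p(1)$ by multiplication. We put $\psi(x)=e^{2\pi ix}$ for $x\in\QQ/\ZZ\supset\QQ_p/\ZZ_p$. The iterated Frattini subgroups of a pro-$p$ group $\pi$ are $\Phi^n\pi$, $n\geq1$.

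Manifolds are smooth, compact and oriented. We write $\Sigma_g$ for the closed surface of genus $g$, $P$ for the pair of pants and $\DD$ for the disc. A \emph{smooth TQFT} is a symmetric monoidal functor from the usual $(2+1)$-dimensional cobordism category to finite dimensional complex vector spaces. Inner products are antilinear in the first variable. We use freely that oriented bordism agrees with integral homology in degrees at most $3$.

\section{Preliminaries on pro-$p$ Poincar\'e spaces}\label{sect:prelim}

A space is $p$-finite if it has finitely many components and finitely many nonzero homotopy groups, all of them finite $p$-groups. A $p$-profinite space is a pro-object in the $\infty$-category of $p$-finite spaces. We use the following facts from \cite{Mo} and \cite[\S3]{Lu}.

The category of $p$-profinite spaces has colimits, and the completion functor from spaces preserves them. Completion replaces $\pi_1$ by its pro-$p$ completion. It does not change cohomology with finite $p$-primary coefficients on which $\pi_1$ acts through a $p$-group. A map of $p$-profinite spaces inducing an isomorphism on $H^*(-;\FF_p)$ is an equivalence. Since mapping spaces turn pushouts into pullbacks, the van Kampen and Mayer--Vietoris theorems hold for every pushout. We denote a manifold and its completion by the same letter.

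\subsection{Poincar\'e duality and gluing}
Let $X$ be a $p$-profinite space over $B\UU$, and write $\chi:\pi_1X\to\UU$ for the induced character. For a map $Y\to X$, let $H_n(X,Y)$ be the Pontryagin dual of $H^n(X,Y;\QQ_p/\ZZ_p(1))$. If the map to $B\UU$ is constant, this is homology with coefficients in $\ZZ_p$. The $p$-torsion of $\QQ_p/\ZZ_p(1)$ is the constant system $\FF_p$, so $H_n(X,Y)$ pairs with $H^n(X,Y;\FF_p)$.

\begin{Def}
All spaces in this definition are $p$-profinite, lie over $B\UU$, and have finite dimensional total $\FF_p$-cohomology.
\begin{enumerate}
\item A \emph{pro-$p$ surface} is a space $\Sigma$ with a class $[\Sigma]\in H_2(\Sigma)$ for which the cup product pairs $H^i(\Sigma;\FF_p)$ and $H^{2-i}(\Sigma;\FF_p)$ perfectly for all $i$.
\item A \emph{cobordism} from $\Sigma$ to $\Sigma'$ is a cospan $\Sigma\to W\leftarrow\Sigma'$ with a class $[W]\in H_3(W,\partial W)$, where $\partial W=\Sigma\sqcup\Sigma'$. We require that $\partial[W]=[\Sigma']-[\Sigma]$ and that the cup product pairs $H^i(W;\FF_p)$ and $H^{3-i}(W,\partial W;\FF_p)$ perfectly for all $i$.
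\end{enumerate}
\end{Def}

\begin{Prop}\label{Prop:glue}
If $W:\Sigma\to\Sigma'$ and $W'\colon\Sigma'\to\Sigma''$ are cobordisms, then the pushout $X=W\cup_{\Sigma'}W'$ is a cobordism from $\Sigma$ to $\Sigma''$.
\end{Prop}

\begin{proof}
We have $H_3(\Sigma')=0$ by duality and d\'evissage. The exact sequence
\[
0\to H_3(X,\partial X)\to H_3(W,\partial W)\oplus H_3(W',\partial W')\to H_2(\Sigma')
\]
gives a unique class $[X]$ mapping to $([W],[W'])$. With $\FF_p$-coefficients, this class pairs the Mayer--Vietoris sequence of $X$ with the sequence of the triple $(X,\partial X\sqcup\Sigma',\partial X)$. Duality for $X$ follows by the five lemma, as in \cite{Wa}.
\end{proof}

\subsection{Examples}

\begin{Exm}
Smooth surfaces and cobordisms, with the constant map to $B\UU$, give examples by completion. So do Demushkin groups and the pro-$p$ $\mathrm{PD}^3$ pairs of \cite{Wil} used in \cite{BG}, once a fundamental class is chosen. For these $\chi$ is the action on the dualizing module.
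\end{Exm}

\begin{Exm}\label{Exm:fields}
Let $K$ be a number field containing the $p$-th roots of unity, and $S$ a finite set of finite places containing those above $p$. Let $G_S$ be the Galois group of the maximal $p$-extension unramified outside $S$, and $G_v$ that of the maximal $p$-extension of $K_v$. The cyclotomic character maps these groups to $\UU$. They compute the $p$-primary cohomology of $\mathcal O_{K,S}$ and $K_v$ \cite[\S7.5, \S10.4]{NSW}. By local duality each $BG_v$ is a pro-$p$ surface, whose fundamental class is the invariant map of the Brauer group. By Poitou--Tate duality, in its compactly supported form \cite[II.3]{Mi}, the space $BG_S$ is a cobordism from $\emptyset$ to $\coprod_{v\in S}BG_v$. The maps $G_v\to G_S$ need not be injective.

Similarly, the $p$-completed \'etale homotopy type of a smooth projective curve over $\FF_q$, with $q\equiv1\bmod p$, is a closed cobordism.
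\end{Exm}

\section{Pro-$p$ field theories in dimension $2+1$}\label{sect:defs}

\subsection{The category of cobordisms}
Let $\Cob^3_p$ have the pro-$p$ surfaces as objects. Its morphisms are cobordisms, up to equivalences of cospans over $B\UU$ that preserve the fundamental class, and composition is given by Proposition \ref{Prop:glue}. It is a rigid symmetric monoidal category under disjoint union; the dual of $\Sigma$ is obtained by negating $[\Sigma]$. Reading a cobordism $W$ backwards and negating $[W]$ gives a cobordism $W^\dagger$.

For a connected cobordism $W$ with fundamental group $\pi$, put
\[
Q_n(W)=\pi/(\Phi^n\pi\cap\ker\chi).
\]
This is the image of $\pi$ in $(\pi/\Phi^n\pi)\times\UU$, and $\pi/\Phi^n\pi$ is finite. A connected cobordism $W'$ with the same source and target is \emph{$n$-close} to $W$ if there is an equivalence of cospans $BQ_n(W')\simeq BQ_n(W)$ over $B\UU$ that matches the images of $[W']$ and $[W]$.

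\begin{Def}\label{Def:TQFT}
A \emph{TQFT on $\Cob_p^3$} is a symmetric monoidal functor $Z$ to finite dimensional complex vector spaces.
\begin{enumerate}
\item It is \emph{unitary} if the spaces $Z(\Sigma)$ carry positive definite inner products, compatible with tensor products, such that $Z(W^\dagger)=Z(W)^*$.
\item It is \emph{continuous} if for each connected $W$ there is an $n$, which may depend on $W$, such that $Z(W')=Z(W)$ whenever $W'$ is $n$-close to $W$.
\item It is \emph{simple} if $\dim Z(S^2)=1$.
\end{enumerate}
The words unitary and simple have the same meaning for smooth TQFTs. A \emph{direct sum} of theories is formed by adding their values on connected surfaces and on connected cobordisms.
\end{Def}

The following lemma is a case of the principle of \cite{MW}. We prove it in Appendix \ref{App}.

\begin{Lem}\label{Lem:Tannaka}
Let $Z,Z'$ be symmetric monoidal $\dagger$-functors from an essentially small rigid symmetric monoidal $\dagger$-category to finite dimensional Hilbert spaces. If they agree on the endomorphisms of the unit object, then they are isomorphic as symmetric monoidal functors.
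\end{Lem}

\subsection{Dijkgraaf--Witten theories}\label{subsect:DW}
We follow \cite{FQ}; for number rings compare \cite{Ki,HKM}. Fix a gauge datum $(E,\omega)$ and a cocycle $w$ representing $\omega$. A \emph{field} on $X$ is a lift of $X\to B\UU$ to $BE$. The fields on a surface or a cobordism form an essentially finite groupoid.

Let $\sigma$ be a field on a surface $\Sigma$. The trivializations of $\sigma^*w$, up to homotopy, form a torsor under $H^2(\Sigma;\QQ_p/\ZZ_p(1))$. Pushing it out along $\psi\langle-,[\Sigma]\rangle$ gives a Hermitian line $\mathcal L(\Sigma,\sigma)$. Put
\[
Z_{E,\omega}(\Sigma)=\bigoplus_{[\sigma]}\mathcal L(\Sigma,\sigma)^{\Aut\sigma},
\]
with the inner product on each summand divided by $|\Aut\sigma|$. We call this summand the \emph{$\sigma$-line}, although it may be zero.

Let $\rho$ be a field on $W:\Sigma\to\Sigma'$ with restrictions $\sigma,\sigma'$. A trivialization on $\partial W$ makes $\rho^*w$ a relative class, which can be evaluated on $[W]$. This defines an isometry $\mathcal L(W,\rho):\mathcal L(\Sigma,\sigma)\to\mathcal L(\Sigma',\sigma')$. Let $Z_{E,\omega}(W,\rho)$ be $|\Aut\sigma'|/|\Aut\rho|$ times the induced map from the $\sigma$-line to the $\sigma'$-line, extended by zero on the other lines. It is nonzero whenever these two lines are. Finally put
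\[
Z_{E,\omega}(W)=\sum_{[\rho]}Z_{E,\omega}(W,\rho).
\]

\begin{Prop}\label{Prop:DW}
$Z_{E,\omega}$ is a continuous unitary TQFT, and $\dim Z_{E,\omega}(S^2)$ is the index of the image of $E$ in $\UU$.
\end{Prop}

\begin{proof}
The groupoid of fields on a pushout is the homotopy fiber product of the groupoids of fields, and the isometries $\mathcal L(W,\rho)$ compose. The count of \cite{FQ} therefore gives
\begin{equation}\label{eqn:glue}
Z_{E,\omega}(W',\rho')\,Z_{E,\omega}(W,\rho)=\sum_{[\rho'']}Z_{E,\omega}(W'\circ W,\rho''),
\end{equation}
summed over the fields whose restrictions are isomorphic to $\rho$ and $\rho'$. This is functoriality. Monoidality and unitarity are immediate from the formulas.

The group $E$ embeds in $\UU\times\bar E$ for some finite quotient $\bar E$. If $\Phi^n\bar E=1$, the fields on a connected $W$ are those on $BQ_n(W)$. This gives continuity. The fields on $S^2$ extend over the ball, and correspond to the components of the fiber of $BE\to B\UU$. This gives the last statement.
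\end{proof}

\subsection{Rescaling the orientation}\label{subsect:rescale}
Define $\Cobor$ in the same way as $\Cob_p^3$, with a point in place of $B\UU$, and keep only the objects isomorphic to smooth surfaces. Closeness in $\Cobor$ is also taken over the point. There is an evident functor $\Cobor\to\Cob^3_p$, along which we restrict theories. For a finite $p$-group $\Gamma$ and $\omega\in H^3(\Gamma;\QQ_p/\ZZ_p)$, the construction above gives a continuous unitary theory $Z_{\Gamma,\omega}$ on $\Cobor$. On manifolds it is the usual Dijkgraaf--Witten theory.

For $\beta\in\UU$, write $\Sigma^\beta$ and $W^\beta$ for the result of multiplying the fundamental class by $\beta$.

\begin{Lem}\label{Lem:Galois}
Let $\beta\in\UU$.
\begin{enumerate}
\item The completion of a closed surface has a self-equivalence of degree $\beta$.
\item The free pro-$p$ group on $a,b$ has an automorphism sending $a$, $b$ and $ab$ to conjugates of their $\beta$-th powers.
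\end{enumerate}
\end{Lem}

\begin{proof}
Choose an element of $\operatorname{Gal}(\bar\QQ/\QQ)$ with cyclotomic character $\beta$. For (1), let it act on the geometric pro-$p$ fundamental group of a smooth projective curve over $\QQ$ of the given genus. In genus $0$ use $\pi_2=\ZZ_p$ instead. For (2), which is also proved in \cite{BG}, use $\mathbb P^1-\{0,1,\infty\}$.
\end{proof}

Thus $(-)^\beta$ is an autoequivalence of $\Cobor$. There is a loop in $B\UU$ whose monodromy on homology coefficients is multiplication by $\beta$. The identity of $\Sigma$, together with this loop as a homotopy over $B\UU$, defines an isomorphism in $\Cob^3_p$
\[
\eta_\beta:\Sigma\longrightarrow\Sigma^\beta .
\]
It is monoidal and natural for the morphisms of $\Cobor$, and $\eta_{\beta\beta'}=\eta_\beta\eta_{\beta'}$. We also write $\eta_\beta$ for its image under a TQFT.

\section{Structure of $p$-local theories}\label{sect:structure}

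In this section all theories are smooth. If $Z$ is unitary, then $Z(S^2)$ is a commutative $C^*$-algebra, and its minimal idempotents split $Z$ as a finite direct sum of simple unitary theories $Z_j$ \cite{DJ,Sa}.

\begin{Lem}\label{Lem:summands}
If $Z$ is $p$-local, so is each $Z_j$.
\end{Lem}

\begin{proof}
For closed connected $M$ and $X$ we have $Z(M\#X)=\sum_jZ_j(M)\,Z_j(X)/Z_j(S^3)$. Each function $X\mapsto Z_j(X)/Z_j(S^3)$ is a character of the monoid of connected sum. It determines $Z_j(S^3)$, since $Z_j(S^1\times S^2)=1$. A $p$-equivalence $M\to M'$ gives one $M\#X\to M'\#X$ for every $X$. Linear independence of characters now gives $Z_j(M)=Z_j(M')$.
\end{proof}

For the rest of the section $Z$ is simple, unitary and $p$-local. The number $Z(S^3)$ is the squared norm of the vector of the ball, so it is positive. Put $D=1/Z(S^3)$. Then $Z(M\#M')=D\,Z(M)Z(M')$.

\subsection{The algebra of the torus}
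Here we derive from Atiyah's axioms some identities that are familiar for modular categories.

Let $T=\partial\DD\times S^1$, with meridian $m=\partial\DD\times\mathrm{pt}$ and longitude $\ell=\mathrm{pt}\times S^1$. The space $A=Z(T)$ is the commutative Frobenius algebra of the $2$-dimensional theory $Z(-\times S^1)$. Its unit is $Z(\DD\times S^1)$ and we denote its counit by $\epsilon$. To \emph{colour} an oriented framed knot by $a\in A$ is to remove a tubular neighbourhood and insert $a$ on the new boundary torus. The colours of parallel knots multiply. A curve $c$ on a surface $\Sigma$, pushed into $\Sigma\times[0,1]$ and coloured by $a$, gives an operator $a(c)$ on $Z(\Sigma)$.

Define $a^*$ by $\epsilon(a^*a')=\langle a,a'\rangle$. By unitarity, the adjoint of a coloured cobordism is its reflection with each colour $a$ replaced by $a^*$. In particular $a(c)^*=a^*(c)$. As $a(\ell)$ is multiplication by $a$, the algebra $A$ is a commutative $C^*$-algebra. Let $e_i$ ($i\in I$) be its minimal idempotents, $\xi_i$ the corresponding characters, and $\lambda_i=1/\epsilon(e_i)>0$. The $2$-dimensional theory gives
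\begin{equation}\label{eqn:Verlinde}
\dim Z(\Sigma_g)=Z(\Sigma_g\times S^1)=\sum_{i\in I}\lambda_i^{g-1}.
\end{equation}

The group $SL_2(\ZZ)$ acts unitarily on $A$. Let $\Sm$ be the rotation of order four. The pairing $\epsilon(aa')$ identifies $T$ with its reverse by reflecting $m$, and this reflection conjugates $\Sm$ to $\Sm^{-1}$. Hence
\begin{equation}\label{eqn:S}
\epsilon(\Sm a\cdot a')=\epsilon(a\cdot\Sm a'),\qquad(\Sm a)^*=\Sm^{-1}a^*.
\end{equation}
The involution $\Sm^2$ extends over $P\times S^1$ and $\DD\times S^1$, so it is an automorphism of the Frobenius algebra. Write $\Sm^2e_i=e_{\bar\imath}$.

The vector $\Sm1$ is the solid torus in which $\ell$ bounds a disc. Since $Z$ is simple, colouring an unknot in a ball by $a$ multiplies every value by a scalar, so $a\cdot\Sm1$ is a multiple of $\Sm1$. This scalar is therefore one of the characters, which we call $\xi_0(a)$, and $\Sm1$ is a multiple of $e_0$. Colouring an unknot by $\Sm1$ is $0$-surgery, so $\xi_0(\Sm1)=D\,Z(S^1\times S^2)=D$. Thus $\Sm1=De_0$. Applying $\epsilon$ gives $\lambda_0=D^2$.

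Now put
\[
x_i=\sqrt{\lambda_i}\,\Sm e_i,\qquad n_{ijk}=\epsilon(x_ix_jx_k),\qquad d_i=\xi_0(x_i),\qquad b(i,j)=\xi_j(x_i)/d_i .
\]
The $x_i$ form an orthonormal basis, with $x_0=1$ and $x_i^*=x_{\bar\imath}$. Thus $x_ix_j=\sum_kn_{ij\bar k}x_k$, and $n_{\bar\imath\bar\jmath\bar k}=n_{ijk}$. By \eqref{eqn:S} the matrix
\[
s_{ij}=\sqrt{\lambda_i\lambda_j}\,\epsilon(e_j\cdot\Sm e_i)=\xi_j(x_i)/\sqrt{\lambda_j}
\]
is symmetric. It follows that
\begin{equation}\label{eqn:d}
d_i=D/\sqrt{\lambda_i}>0,\qquad\epsilon(e_i)=d_i^2/D^2,\qquad b(i,j)=Ds_{ij}/d_id_j=b(j,i).
\end{equation}

\begin{Lem}\label{Lem:pants}
Each $n_{ijk}$ is the nonnegative square root of an integer. Suppose a coloured cobordism contains an embedded pair of pants whose interior misses the link and whose boundary circles, oriented and framed by it, are coloured $e_i,e_j,e_k$. If $n_{ijk}=0$, its value is zero.
\end{Lem}

\begin{proof}
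Let $c_1,c_2,c_3$ be the circles $\partial P\times\{\frac12\}$ on the boundary of the handlebody $P\times[0,1]$. Let $\Pi=e_i(c_1)e_j(c_2)e_k(c_3)$, an orthogonal projection on $Z(\Sigma_2)$.

The squared norm of $\Pi Z(P\times[0,1])$ is the value of the double of the handlebody with the three circles coloured. Their exterior is $P\times S^1$, with the roles of meridian and longitude exchanged. So this squared norm is
\[
\epsilon(\Sm e_i\cdot\Sm e_j\cdot\Sm e_k)=n_{ijk}/\sqrt{\lambda_i\lambda_j\lambda_k}.
\]
This proves nonnegativity and the last assertion.

The integer $\tr\Pi$ is the value of $\Sigma_2\times S^1$ with the circles $c_r\times\mathrm{pt}$ coloured. This manifold is the double of $P\times S^1$ along the tori $c_r\times S^1$. On these tori the colours act by $e_i(m),e_j(m),e_k(m)$. Up to replacing all three indices by their bars, these are the orthogonal projections onto $\CC x_i,\CC x_j,\CC x_k$. Hence $\tr\Pi=n_{ijk}^2$.
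\end{proof}

Applying $\xi_0$ to $x_ix_{\bar\imath}=x_0+\cdots$ gives $d_i\geq1$. The elements $u_i=x_i/d_i$ satisfy
\begin{equation}\label{eqn:convex}
u_iu_j=\sum_kc_{ij}^ku_k,\qquad c_{ij}^k\geq0,\quad\sum_kc_{ij}^k=1,\qquad u_i=\sum_lb(i,l)e_l .
\end{equation}
Hence $b(i,l)b(j,l)=\sum_kc^k_{ij}b(k,l)$. Choosing $i=j$ with $|b(i,l)|$ maximal shows that $|b|\leq1$. We shall often use that a convex combination of points of the unit disc has modulus one only if all these points coincide. We refer to this as \emph{convexity}.

A Dehn twist along $\ell$ commutes with all $a(\ell)$, so it is multiplication by a unitary element $\theta=\sum\theta_ie_i$. Colouring a knot by $\theta^n$ is $\pm1/n$-surgery. A twist along $m$ changes the framing of a knot, and it multiplies $x_i$ by $\theta_i^{\pm1}$. We have $\theta_0=1$ and $\theta_{\bar\imath}=\theta_i$. For one of the two directions of the twist,
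\begin{equation}\label{eqn:balance}
\sum_kc_{ij}^k\theta_k=\theta_i\theta_j\,b(i,j).
\end{equation}
To see this, colour a $\pm1$-framed unknot in $S^3$ by $x_ix_j$. The result is a Hopf link with both framings $\pm1$, coloured by $x_i$ and $x_j$. The exterior of the Hopf link is $T\times[0,1]$, so with zero framings its value is $\epsilon(x_i\cdot\Sm^{\pm1}x_j)$, which is $s_{ij}$ or $\overline{s_{ij}}$. This gives \eqref{eqn:balance} with $b$ or with $\bar b$. In the second case we replace $\theta$ by $\theta^{-1}$ and conjugate.

\subsection{Dimensions are powers of $p$}
This is the only subsection that uses $p$-locality directly.

\begin{Lem}\label{Lem:moments}
Let $c:\CC^\times\to\CC$ have finite support. If $\sum_\zeta c(\zeta)\zeta^k=0$ for all integers $k$ not divisible by $n$, then $c$ is invariant under multiplication by $n$-th roots of unity.
\end{Lem}

\begin{proof}
If $\zeta_0^n=1$, all moments of $\zeta\mapsto c(\zeta_0\zeta)-c(\zeta)$ vanish, so this function is zero.
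\end{proof}

\begin{Prop}\label{Prop:powers}
The numbers $D$ and $d_i^2$ belong to $\{1,p,p^2,\dots\}$.
\end{Prop}

\begin{proof}
Let $r\geq1$ and $n=p^r-1$. A generator of $\FF_{p^r}^\times$ acts symplectically on the sum of $\FF_{p^r}$ and its dual. Its $k$-th power has no nonzero fixed vector unless $n\mid k$. The mapping class group surjects onto $Sp_{2r}(\FF_p)$. So this map is induced by a diffeomorphism $\varphi$ of $\Sigma_{r+1}=\Sigma_1\#\Sigma_r$ supported in the second summand.

Collapsing that summand maps the mapping torus of $\varphi^k$ onto $\Sigma_1\times S^1$. If $n\nmid k$, the Wang sequence shows that this map is a $p$-equivalence. Hence
\[
\tr Z(\varphi)^k=Z(\Sigma_1\times S^1)=|I|\qquad(n\nmid k).
\]
Let $c(\zeta)$ be the multiplicity of $\zeta$ as an eigenvalue of $Z(\varphi)$, decreased by $|I|$ when $\zeta=1$. By Lemma \ref{Lem:moments}, $n$ divides $\sum_\zeta c(\zeta)$. By \eqref{eqn:Verlinde} this says that
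\[
h_r:=\sum_{i\in I}\frac{\lambda_i^r-1}{p^r-1}\in\ZZ\qquad\text{for all }r\geq1 .
\]

Expanding the denominator gives an absolutely convergent series $h_r=\sum_{\nu>0}a(\nu)\nu^r$, where
\[
a(\nu)=\#\{(i,k):k\geq1,\ p^k\nu=\lambda_i\}-|I|\cdot\#\{k\geq1:p^k\nu=1\}.
\]
The $\lambda_i$ are algebraic, because their power sums are integers. Choose a nonzero $R\in\ZZ[X]$ vanishing at the finitely many $\nu\geq1$ with $a(\nu)\neq0$. Applying $R$ to the sequence $(h_r)$ as a shift operator, we see that the numbers $\sum_\nu a(\nu)R(\nu)\nu^r$ are integers. They tend to zero, so they vanish for large $r$. If some $a(\nu)R(\nu)$ were nonzero, the largest such $\nu$ would dominate the sum. Therefore $a$ is supported on the roots of $R$.

If $\lambda_i\notin p^\ZZ$, then $a(\lambda_i/p^k)>0$ for every $k\geq1$, which is impossible. So all $\lambda_i$ lie in $p^\ZZ$. Thus $D^2=\lambda_0$ and $d_i^2=\lambda_0/\lambda_i$ lie in $p^\ZZ$, and we know that $d_i\geq1$.

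It remains to show that $D$ is an integer. The number $\epsilon(\theta^k)$ is the value of a lens space with fundamental group $\ZZ/k$. If $p\nmid k$, collapsing the complement of a ball is a $p$-equivalence onto $S^3$. Hence $\sum_id_i^2\theta_i^k=D$ for $p\nmid k$. Lemma \ref{Lem:moments} gives
\[
D=\sum_{\theta_i=1}d_i^2-\sum_{\theta_i=\psi(1/p)}d_i^2\in\ZZ.\qedhere
\]
\end{proof}

\subsection{An invariant idempotent}
The arguments in this subsection are modelled on \cite{Mu,DGNO}.

For a subset $C\subset I$ put $\wt(C)=\sum_{i\in C}d_i^2$ and $r_C=\sum_{i\in C}d_ix_i$. Call $Y\subset I$ \emph{closed} if it contains $0$, is stable under $i\mapsto\bar\imath$, and contains $k$ whenever $c_{ij}^k>0$ with $i,j\in Y$. By the symmetry of $n_{ijk}$, the \emph{cosets}
\[
iY=\{k:c_{ij}^k>0\text{ for some }j\in Y\}
\]
then partition $I$. Put
\[
\delta_Y=r_Y/\wt(Y),\qquad Y^\perp=\{l:b(j,l)=1\text{ for all }j\in Y\}.
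\]
The set $Y^\perp$ is closed, by convexity.

\begin{Lem}\label{Lem:cosets}
Let $Y$ be closed.
\begin{enumerate}
\item We have $\delta_Y=\sum_{l\in Y^\perp}e_l$, $\ \wt(Y)\wt(Y^\perp)=D^2$ and $Y^{\perp\perp}=Y$.
\item We have $iY=jY$ if and only if $b(i,-)=b(j,-)$ on $Y^\perp$.
\item The ratio $\wt(iY)/\wt(Y)$ belongs to $\{1,p,p^2,\dots\}$. It equals $1$ if and only if $|b(i,-)|=1$ on $Y^\perp$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $j\in Y$ and $l\in iY$, the coefficient of $x_l$ in $x_jr_{iY}$ is $\sum_kn_{jk\bar l}d_k=d_jd_l$. So $u_jr_{iY}=r_{iY}$. In particular $\delta_Y$ is an idempotent. By convexity, $\xi_l(\delta_Y)=1$ exactly when $l\in Y^\perp$. Applying $\epsilon$ gives the product formula, and comparing weights gives $Y^{\perp\perp}=Y$.

On the span of the $x_k$ with $k\in iY$, multiplication by $\delta_Y$ is an idempotent matrix with positive entries. It has rank one by the Perron--Frobenius theorem. Normalizing with $\xi_0$, we get
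\[
r_{iY}/\wt(iY)=\delta_Yu_i=\sum_{l\in Y^\perp}b(i,l)e_l .
\]
This proves (2). Taking squared norms gives
\[
\frac{D^2}{\wt(iY)}=\sum_{l\in Y^\perp}d_l^2\,|b(i,l)|^2=\sum_{l\in Y^\perp}|\xi_i(x_l)|^2 .
\]
The numbers $\xi_i(x_l)$ are eigenvalues of matrices with algebraic integer entries, by Lemma \ref{Lem:pants}. So the integer $\wt(iY)$ divides $D^2$, and is a power of $p$. The middle expression is at most $\wt(Y^\perp)=D^2/\wt(Y)$, with equality as stated in (3).
\end{proof}

Call a permutation of $I$ a \emph{symmetry} if it fixes $0$, preserves the numbers $d_i$ and $n_{ijk}$, and preserves the relation $\theta_i=\theta_j$.

\begin{Prop}\label{Prop:Lagrangian}
Let $\Delta$ be a $p$-group of symmetries. There is a $\Delta$-invariant closed set $L$ with $L=L^\perp$ and $\theta_i=1$ for all $i\in L$. The idempotent $\delta=\delta_L=\sum_{i\in L}e_i$ is fixed by $SL_2(\ZZ)$.
\end{Prop}

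\begin{proof}
Let $L$ be maximal among the $\Delta$-invariant closed sets on which $\theta_i=1$. By \eqref{eqn:balance} and convexity, $i\in L^\perp$ if and only if $\theta$ is constant on $iL$. So $L^\perp$ contains $L$ and is $\Delta$-invariant.

Let $G$ be the set of cosets $iL\subset L^\perp$ of weight $\wt(L)$, and $J$ their union. By Lemma \ref{Lem:cosets}, the elements of $G$ correspond to those functions $b(i,-)$ on $L^\perp$, with $i\in L^\perp$, that have modulus one. If $i,j\in J$ and $c_{ij}^k>0$, convexity gives $b(k,-)=b(i,-)b(j,-)$ on $L^\perp$. Hence $J$ is closed and $G$ is an abelian group. Its order $\wt(J)/\wt(L)$ is a power of $p$. By \eqref{eqn:balance}, $\theta$ is a quadratic form on $G$ with bicharacter $b$.

Suppose $L\neq L^\perp$. We claim that $\theta(g)=1$ for some $g\neq1$ in $G$.

\emph{Case 1: $J\neq L^\perp$.} Then $L\subsetneq J^\perp\subset L^\perp$, so $p$ divides $\wt(J^\perp)/\wt(L)$. This number is the sum of the ratios $\wt(iL)/\wt(L)$ over the cosets in $J^\perp$. Each ratio is a power of $p$, and $L$ itself contributes $1$. So some other coset contributes $1$, and the radical of $b$ on $G$ is nontrivial. On the radical $\theta$ is a homomorphism with $\theta(g)=\theta(g^{-1})$. It is trivial there because $p$ is odd.

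\emph{Case 2: $J=L^\perp$.} Then $|G|=(D/\wt(L))^2>1$ is an even power of $p$. The number $\epsilon(\theta\delta_L)$ is the value of a $\pm1$-framed unknot in $S^3$ coloured by $\delta_L$. The framing is irrelevant, because $\theta_i=1$ on $L$. So this value is $\xi_0(\delta_L)/D=1/D$. By Lemma \ref{Lem:cosets}(1) this reads
\[
\sum_{g\in G}\theta(g)=D/\wt(L)>0 .
\]
Suppose the claim fails. If $g$ has order $p^k$ with $k\geq2$, then $\theta(g^{p^{k-1}})=\theta(g)^{p^{2k-2}}=1$. So $G$ is an anisotropic quadratic space over $\FF_p$ of positive even dimension. It is therefore $\FF_{p^2}$ with its norm form. The Gauss sum of that form is $-p$, a contradiction.

This proves the claim. The $p$-torsion subgroup of $G$ is thus a quadratic space over $\FF_p$ with an isotropic line. The number of isotropic lines is prime to $p$. Indeed it is $1$, $2$ or $p+1$ in dimension at most two, and it is $1$ modulo $p$ in higher dimension by the Chevalley--Warning theorem. So $\Delta$ preserves one of them. The union of the cosets in that line contradicts the maximality of $L$.

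Hence $L=L^\perp$ and $\wt(L)=D$. Then $\theta\delta=\delta$, and $\Sm\delta=\sum_{i\in L}d_ix_i/D=\delta$. The twist and $\Sm$ generate $SL_2(\ZZ)$.
\end{proof}

\subsection{Recovering the gauge group}
Fix $L$ and $\delta$ as in Proposition \ref{Prop:Lagrangian}. In this subsection $N$ denotes a normal subgroup that is the normal closure of a finite set.

\begin{Lem}\label{Lem:links}
Let $W$ be a connected cobordism containing a link coloured by $\delta$. Its value depends only on the normal subgroup $N\subset\pi_1W$ generated by the components. We denote it by $Z(W;N)$.
\end{Lem}

\begin{proof}
Framings and orientations are irrelevant, since $\delta$ is $SL_2(\ZZ)$-invariant. Adding any of the following $\delta$-coloured components does not change the value, even if other coloured knots are present elsewhere.
\begin{enumerate}
\item[(a)] An unknot in a ball, because $\xi_0(\delta)=1$.
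\item[(b)] A parallel or a meridian of a $\delta$-coloured knot, because $\delta^2=\delta=\Sm\delta$.
\item[(c)] The third boundary circle of an embedded pair of pants whose other two circles are coloured by $\delta$. This follows from Lemma \ref{Lem:pants}, as $L$ is closed.
\end{enumerate}
Let $c$ bound a disc crossed by exactly two $\delta$-coloured strands. By (b) and (c), colouring $c$ by $\delta$ has no effect. A crossing change is produced by colouring such a circle by $\theta^{\pm1}$. We may then add a $\delta$-coloured parallel of $c$ inside the disc, merge the two circles using $\theta^{\pm1}\delta=\delta$, and remove the result. So the value depends only on the free homotopy classes of the components.

By (c) we may add a band sum of two components. Together with (a) and (b), this lets us add any element of $N$. Two links generating $N$ therefore both have the same value as their union.
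\end{proof}

\begin{Lem}\label{Lem:finite}
For each closed connected $M$ there are numbers $\mu_M(\Lambda)$, indexed by the normal subgroups $\Lambda\subset\pi_1M$ of index at most $D^2$, such that for all $N$
\[
Z(M;N)=\sum_{\Lambda\supset N}\mu_M(\Lambda).
\]
\end{Lem}

\begin{proof}
Let $H_n$ be the handlebody of genus $n$, and $F_n=\pi_1H_n$. Let $\mathcal B_n$ be the commutative algebra with basis $[N]$, for $N\subset F_n$, and product $[N][N']=[NN']$. Consider the linear map $\mathcal B_n\to Z(\Sigma_n)$ sending $[N]$ to $Z(H_n;N)$. Its kernel is an ideal, because a link generating $N'$ can be placed in a collar of the boundary.

The quotient by this ideal is finite dimensional and spanned by idempotents. So it is the algebra of functions on a finite set $X_n$ of characters of $\mathcal B_n$. By \eqref{eqn:Verlinde}, $|X_n|\leq|I|D^{2n}$. For a character, let $\Lambda$ be the union of those $N$ on which it equals $1$. This is a normal subgroup, and the character sends $[N]$ to $1$ if $N\subset\Lambda$ and to $0$ otherwise. In this way we regard $X_n$ as a set of normal subgroups of $F_n$.

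Every homomorphism $f:F_k\to F_n$ is induced by an embedding $H_k\subset H_n$. The complementary cobordism sends $Z(H_k;N)$ to $Z(H_n;\langle\!\langle fN\rangle\!\rangle)$. Therefore $\Lambda\in X_n$ implies $f^{-1}\Lambda\in X_k$. Apply this to the retractions $f:F_{n+r}\to F_n$. The subgroup $f^{-1}\Lambda$ determines the images in $F_n/\Lambda$ of the $r$ extra generators. Hence $[F_n:\Lambda]^r\leq|I|D^{2(n+r)}$ for all $r$, and so $[F_n:\Lambda]\leq D^2$.

Finally embed some $H_n$ in $M$ so that $F_n\to\pi_1M$ is onto. If $\tilde N$ is the preimage of $N$, then $Z(M;N)$ is a fixed linear functional of $Z(H_n;\tilde N)$. This functional is a linear combination of the characters in $X_n$. Only those $\Lambda$ containing the kernel of $F_n\to\pi_1M$ contribute.
\end{proof}

\begin{Lem}\label{Lem:bordism}
Let $M$ be closed and connected, $Q$ a finite group and $\rho:\pi_1M\to Q$ a surjection. Then $Z(M;\ker\rho)$ depends only on $Q$ and $\rho_*[M]\in H_3(Q;\ZZ)$.
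\end{Lem}

\begin{proof}
Two such pairs with the same class cobound a connected $4$-manifold over $BQ$. It has a handle decomposition with handles of index $1,2,3$, in this order.

A $2$-handle performs surgery on a knot in $\ker\rho$. The new homomorphism is again surjective and kills the dual knot. Choose a link in the common exterior which, together with the peripheral subgroup, normally generates the kernel of the map to $Q$. Both values are obtained by colouring this link by $\delta$ and inserting $\delta$ on the boundary torus, in two different coordinate systems. They agree because $\delta$ is $SL_2(\ZZ)$-invariant.

After attaching a $1$-handle, surjectivity provides a knot in the kernel that passes over the handle once. A $2$-handle along this knot cancels the $1$-handle, so the value is again unchanged. The $3$-handles are $1$-handles seen from the other end.
\end{proof}

Let $\delta_\Gamma\in Z_{\Gamma,\omega}(T)$ be the contribution of the trivial field to the vector of $\DD\times S^1$. By \eqref{eqn:glue}, colouring a knot by $\delta_\Gamma$ restricts the sum over fields to those that are trivial along the knot.

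\begin{Thm}\label{Thm:reconstruct}
There are a finite $p$-group $\Gamma$, a class $\omega\in H^3(\Gamma;\QQ_p/\ZZ_p)$ and an isomorphism of smooth TQFTs $Z\cong Z_{\Gamma,\omega}$ that takes $\delta$ to $\delta_\Gamma$.
\end{Thm}

\begin{proof}
Let $\rho:\pi_1M\to Q$ be a surjection with $|Q|\leq D^2$. M\"obius inversion in Lemma \ref{Lem:finite} expresses $\mu_M(\ker\rho)$ through the values $Z(M;\Lambda)$ with $\Lambda\supset\ker\rho$. By Lemma \ref{Lem:bordism}, $\mu_M(\ker\rho)$ is therefore a function of $Q$ and $\rho_*[M]$ alone. Expand this function in characters of the finite group $H_3(Q;\ZZ)$, and convert sums over surjections into sums over all homomorphisms by Hall's inversion \cite{Ha}. We find that $(M,N)\mapsto D\,Z(M;N)$ is a finite linear combination, with constant coefficients, of the functions
\[
(M,N)\longmapsto\sum_{\rho\in\Hom(\pi_1M/N,\,\Gamma)}\psi\langle\omega,\rho_*[M]\rangle .
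\]
Here $\Gamma$ runs over finite groups and $\omega$ over $H^3(\Gamma;\QQ/\ZZ)$.

Each of these functions is a character of the monoid of pairs $(M,N)$ under connected sum, and so is $D\,Z(M;N)$. By linear independence of characters, $D\,Z(M;N)$ equals one of them. Evaluating at $(S^1\times S^2,1)$ gives $|\Gamma|=D$, so $\Gamma$ is a $p$-group.

Now consider the category of smooth cobordisms containing framed oriented links. Colouring the links by the self-adjoint elements $\delta$ and $\delta_\Gamma$ extends $Z$ and $Z_{\Gamma,\omega}$ to $\dagger$-functors on this category. We have just shown that they agree on closed manifolds. Lemma \ref{Lem:Tannaka} gives an isomorphism between them. Its naturality for the solid torus with its core says that $\delta$ goes to $\delta_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Top}]
A $p$-equivalence becomes an equivalence after completion, so each $Z_{\Gamma,\omega}$ is $p$-local. The converse follows from Lemma \ref{Lem:summands} and Theorem \ref{Thm:reconstruct}, taking $\Delta=1$ in Proposition \ref{Prop:Lagrangian}.
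\end{proof}

\begin{Rem}\label{Rem:nonunitary}
The norm form on $\FF_{p^2}$, excluded in Case 2 above, defines a pointed modular category. With $-p$ as the square root of its dimension, its Reshetikhin--Turaev theory \cite{Tu2} has no anomaly. Diagonalizing a linking matrix modulo $p$ shows that its value on a closed connected $M$ is $(-p)^{\dim H_1(M;\FF_p)-1}$. This theory is $p$-local. It is not a sum of Dijkgraaf--Witten theories, since its value on $S^3$ is negative.
\end{Rem}

\section{Approximation by manifolds}\label{sect:approx}

We first give a criterion for closeness. It holds, with the same proof, in $\Cob^3_p$ and in $\Cobor$.

\begin{Lem}\label{Lem:close}
Let $W$ and $M$ be connected cobordisms with the same source and target, and let $Q=Q_n(W)$. Suppose that a map of cospans $M\to BQ$ is an isomorphism on $H_1(-;\FF_p)$ and sends $[M]$ to the image of $[W]$. Then $M$ is $n$-close to $W$.
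\end{Lem}

\begin{proof}
Put $\pi=\pi_1W$, $\pi'=\pi_1M$ and $G=\pi/\Phi^n\pi$. The map $\pi'\to Q$ is onto. It suffices to show that the surjection $\pi'/\Phi^n\pi'\to G$ is injective, since then $Q_n(M)$ is the image of $\pi'$ in $G\times\UU$, which is $Q$.

If it is not injective, it factors through a surjection onto a central extension $G'$ of $G$ by $\ZZ/p$. The class $x\in H^2(G;\FF_p)$ of this extension vanishes on $M$. By the five lemma, every $u\in H^1(W,\partial W;\FF_p)$ comes from $H^1(BQ,\partial W;\FF_p)$. Hence
\[
\langle x\cup u,[W]\rangle=\langle x\cup u,[M]\rangle=0 .
\]
By duality $x$ vanishes on $W$, so $\pi\to G$ lifts to $G'$. The lift is onto, because $G'\to G$ is an isomorphism on $H_1(-;\FF_p)$. As $\Phi^nG'=1$, the lift factors through $G$. This is impossible, since $|G'|>|G|$.
\end{proof}

\begin{Prop}\label{Prop:approx}
Let $n\geq1$.
\begin{enumerate}
\item Every connected morphism $W$ of $\Cobor$ between smooth surfaces is $n$-close in $\Cobor$ to a smooth cobordism.
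\item Let $W$ be a closed connected cobordism in $\Cob^3_p$, and suppose that $\beta\neq1$ topologically generates the image of $\chi$. Then $W$ is $n$-close to the categorical trace of $V\circ\eta_\beta$, for some smooth surface $\Sigma$ and some morphism $V:\Sigma^\beta\to\Sigma$ of $\Cobor$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $Q=Q_n(W)$. We first construct a connected $M$ of the required form, with a $\pi_1$-surjective map to $BQ$ carrying $[M]$ to the image of $[W]$.

In case (1), $Q$ is a finite $p$-group, so its homology in positive degrees is the same over $\ZZ$ and $\ZZ_p$. The boundary is null-homologous in $BQ$, so it bounds a smooth manifold over $BQ$. The relative class of this manifold differs from that of $W$ by an element of $H_3(BQ)$. We correct this by adding a closed manifold. Connected sums, including sums with copies of $S^1\times S^2$, make the manifold connected and the map $\pi_1$-surjective.

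In case (2), let $Q_0$ be the finite kernel of $\chi$ on $Q$. Then $BQ$ is the completed mapping torus of an automorphism $t$ of $BQ_0$, lying over the loop that defines $\eta_\beta$. There is a Wang sequence
\[
H_3(BQ_0)\longrightarrow H_3(BQ)\stackrel{\partial}{\longrightarrow}H_2(BQ_0)\xrightarrow{\ \beta t_*-1\ }H_2(BQ_0).
\]
Represent $\partial[W]$ by a connected smooth surface $\Sigma$ and a surjection $\sigma:\pi_1\Sigma\to Q_0$. Then $(\Sigma^\beta,t\sigma)$ and $(\Sigma,\sigma)$ have the same class. Identify $\Sigma^\beta$ with a smooth surface by Lemma \ref{Lem:Galois}, and choose a connected smooth cobordism $V$ over $BQ_0$ between the two pairs. The trace $M$ of $V\circ\eta_\beta$ maps to $BQ$, surjectively on $\pi_1$, and $\partial[M]=\partial[W]$. After a connected sum of $V$ with a closed manifold over $BQ_0$, the classes of $M$ and $W$ agree. By van Kampen's theorem and the surjectivity of $\sigma$, the kernel of $\pi_1M\to Q$ is the closed normal closure of the kernel of $\pi_1V\to Q_0$.

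In either case, suppose that $H_1(M;\FF_p)\to H_1(Q;\FF_p)$ is not injective. Then there is a knot $\gamma$ in the smooth part of $M$ that is trivial in $Q$ and nonzero in $H_1(M;\FF_p)$. For the rest of the proof homology has coefficients in $\FF_p$.

The kernel of $H_1(\partial M)\to H_1(M)$ is contained in the kernel of $H_1(\partial M)\to H_1(Q)=H_1(W)$. By duality both are half-dimensional, so they are equal. Hence $\gamma$ does not come from the boundary, and it is nonzero in $H_1(M,\partial M)$. By duality some class in $H_2(M)$ meets $\gamma$ nontrivially, so the meridian of $\gamma$ is null-homologous in its exterior. Integral surgery on $\gamma$ therefore lowers $\dim H_1(M)$ by one.

The map to $BQ$ extends over the trace of the surgery, so all the properties arranged above persist. After finitely many surgeries Lemma \ref{Lem:close} applies.
\end{proof}

\begin{Cor}\label{Cor:extend}
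An isomorphism between the smooth restrictions of two continuous theories on $\Cobor$ extends to an isomorphism on $\Cobor$.
\end{Cor}

\begin{proof}
By Proposition \ref{Prop:approx}(1) it is natural for all morphisms between smooth surfaces, and every object is isomorphic to a smooth surface.
\end{proof}

\section{Classification of the theories}\label{sect:proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
In view of Proposition \ref{Prop:DW}, it remains to show that a continuous unitary $Z$ is a sum of theories $Z_{E,\omega}$.

\emph{Step 1: the oriented part.} The smooth restriction of $Z$ is $p$-local. By Theorem \ref{Thm:Top} and Corollary \ref{Cor:extend}, the restriction of $Z$ to $\Cobor$ is a finite sum $\bigoplus_jZ_j$ of Dijkgraaf--Witten theories of $p$-groups. The isomorphism $\eta_\beta$ from $Z$ to $Z((-)^\beta)$ matches minimal idempotents of the sphere, and so matches simple summands. In this way $\UU$ permutes the indices $j$.

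Fix a topological generator $\alpha$ of $\UU$, and an index $j$ whose orbit has $q$ elements. Its stabilizer $U$ is topologically generated by $\alpha^q$. In Steps 2--4 we work with $Z_j$, in the notation of Section \ref{sect:structure}.

\emph{Step 2: an invariant choice of gauge group.} For $\beta\in U$, let $s_\beta:T^\beta\to T$ be the isomorphism that fixes $m$ and multiplies $\ell$ by $\beta^{-1}$. The operators $g_\beta=Z_j(s_\beta)\eta_\beta$ define an action of $U$ on $A$. Rescaling the circle factor extends over $P\times S^1$ and $\DD\times S^1$. So $g_\beta$ is an automorphism of the Frobenius algebra, and $g_\beta e_i=e_{\beta\cdot i}$ for an action of $U$ on $I$ that preserves the $\lambda_i$. We claim that $U$ acts by symmetries.

The operator $\Sm g_\beta\Sm^{-1}$ sends $x_i$ to $x_{\beta\cdot i}$. It is defined like $g_\beta$, with $m$ rescaled in place of $\ell$. By Lemma \ref{Lem:Galois}(2) this rescaling also extends over $P\times S^1$. The extension respects fundamental classes, since these are determined by their boundaries. So $\Sm g_\beta\Sm^{-1}$ is an algebra automorphism. Hence the action fixes $0$ and preserves the $n_{ijk}$ and the $d_i$.

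For $a\in\ZZ_p$, let $\tau_a$ be the operator on $A$ induced by the shear $m\mapsto m+a\ell$. These commuting unitary operators satisfy $g_\beta\tau_ag_\beta^{-1}=\tau_{a/\beta}$. Their finitely many joint eigencharacters are permuted by $U$, so all are fixed by $1+p^k$ for some $k$. These characters are therefore trivial on $p^k\ZZ_p$. Thus $\theta$ has $p$-power order, and $g_\beta\theta$ is a power of $\theta$ with exponent prime to $p$. So the relation $\theta_i=\theta_{i'}$ is preserved, and the claim follows.

Every finite quotient of $U\cong\ZZ_p$ is a $p$-group. Proposition \ref{Prop:Lagrangian} now gives a $U$-invariant $\delta$. By Theorem \ref{Thm:reconstruct} and Corollary \ref{Cor:extend} we may identify $Z_j$ with some $Z_{\Gamma,\omega}$ on $\Cobor$, so that $\delta=\delta_\Gamma$. Then $Z_j((-)^\beta)=Z_{\Gamma,\beta\omega}$, and $s_\beta$ matches the vectors $\delta_\Gamma$ of the two theories. Therefore, for $\beta\in U$,
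\[
\eta_\beta:Z_{\Gamma,\omega}\stackrel{\sim}{\longrightarrow}Z_{\Gamma,\beta\omega}\qquad\text{takes $\delta_\Gamma$ to $\delta_\Gamma$.}
\]

\emph{Step 3: the action on fields.} We show that there is $t_\beta\in\Out(\Gamma)$ such that, for every connected smooth cobordism $W$ and every field $\rho$,
\begin{equation}\label{eqn:t}
\eta_\beta\,Z_j(W,\rho)=Z_j(W^\beta,t_\beta\rho)\,\eta_\beta .
\end{equation}
For a function $f$ on $\Hom(\pi_1W,\Gamma)/\Gamma$, write $Z_j(W,f)=\sum_{[\rho]}f(\rho)Z_j(W,\rho)$.

Let $H$ be a handlebody. The fields on $H$ are those fields on $\partial H$ that are trivial on the boundaries $m_1,\dots,m_n$ of a complete system of discs, and their lines are nonzero. So $f\mapsto Z_j(H,f)$ is an isomorphism onto the subspace fixed by the operators $\delta_\Gamma(m_r)$. By Step 2, $\eta_\beta$ preserves this description. It therefore induces a linear automorphism $\eta_H$ of the space of functions on $\Hom(\pi_1H,\Gamma)/\Gamma$.

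Embed handlebodies $H^1,\dots,H^k$ disjointly in $W$, and insert the vectors $Z_j(H^r,f_r)$ in their place. By \eqref{eqn:glue} the result is $Z_j(W,\prod f_r)$, where each $f_r$ is evaluated on the restricted field. Naturality of $\eta_\beta$ for the complement of the handlebodies gives
\begin{equation}\label{eqn:graphs}
\eta_\beta\,Z_j\Big(W,\prod f_r\Big)=Z_j\Big(W^\beta,\prod\eta_{H^r}f_r\Big)\,\eta_\beta .
\end{equation}
Take $W$ to be a handlebody. With two parallel copies of its spine, \eqref{eqn:graphs} shows that $\eta_H$ is multiplicative. With $k=1$, it shows that $\eta_H$ is natural for all homomorphisms of free groups. So we obtain a permutation of $\Hom(F,\Gamma)/\Gamma$, natural in the finitely generated free group $F$.

This permutation fixes the trivial homomorphism, by naturality for $F\to1$. It therefore preserves kernels, by naturality for the maps $\ZZ\to F$. So it changes a fixed surjection $F\to\Gamma$ by an automorphism $t_\beta$ of $\Gamma$. Every homomorphism from a free group to $\Gamma$ factors through this surjection, so the permutation is always composition with $t_\beta$. Now \eqref{eqn:t} follows from \eqref{eqn:graphs}, applied to one $\pi_1$-surjective handlebody and an indicator function.

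For $W=\Sigma\times[0,1]$, equation \eqref{eqn:t} says that $\eta_\beta$ takes the $\sigma$-line to the $t_\beta\sigma$-line. By naturality this holds for every object of $\Cobor$. Testing on a surjective field on the boundary of a handlebody gives $t_{\beta\beta'}=t_\beta t_{\beta'}$. Hence each $t_\beta$ has $p$-power order.

\emph{Step 4: the gauge datum.} Now let $\beta=\alpha^q$, and lift $t_\beta$ to $t\in\Aut(\Gamma)$. Since $\Gamma$ is a $p$-group, $t$ also has $p$-power order. So the completed mapping torus of $t$ on $B\Gamma$ is $BE$, for a pro-$p$ group $E=\Gamma\rtimes\ZZ_p$. We map it to $B\UU$ by sending the base circle to the loop that defines $\eta_\beta$. The map $E\to\UU$ has kernel $\Gamma$ and image $U$.

For closed $W$, equation \eqref{eqn:t} says that $\omega$ and $\beta t^*\omega$ agree on $\rho_*[W]$. Hence $\omega=\beta t^*\omega$. Let $w$ be a cocycle for $\omega$, and choose a $2$-cochain $y$ with $dy=\beta t^*w-w$. The cohomology $H^*(E;\QQ_p/\ZZ_p(1))$ is computed by the shifted mapping cone of $\beta t^*-1$ on the cochains of $\Gamma$. So the pair $(w,y)$ defines a class $\omega_E\in H^3(E;\QQ_p/\ZZ_p(1))$.

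On $\Cobor$ the theory $Z_{E,\omega_E}$ has $q$ simple summands, one for each component of the fiber of $BE\to B\UU$. They are permuted cyclically by $\alpha$, and the base component gives $Z_{\Gamma,\omega}$. Write $\eta'$ for the rescaling isomorphisms of $Z_{E,\omega_E}$. On the base summand, $\eta'_\beta$ sends a field $\sigma$ to $t\sigma$, and a trivialization $v$ of $\sigma^*w$ to the trivialization $\beta^{-1}(v+\sigma^*y)$ of $\sigma^*t^*w$. In particular $\eta'_\beta$ also satisfies \eqref{eqn:t}.

Thus $(\eta'_\beta)^{-1}\eta_\beta$ is a monoidal automorphism of $Z_{\Gamma,\omega}$ that commutes with every $Z_j(W,\rho)$. It acts on each nonzero $\sigma$-line of a smooth surface by a scalar $\kappa(\Sigma,\sigma)$, and $\kappa$ is multiplicative under disjoint union. Suppose $\sigma_*[\Sigma]=0$ in $H_2(B\Gamma)$. Then $(\Sigma,\sigma)$ bounds a connected $(W,\rho)$, and $Z_j(W,\rho)$ is a nonzero fixed vector in the $\sigma$-line. So $\kappa(\Sigma,\sigma)=1$.

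The classes $\sigma_*[\Sigma]$ of the nonzero lines form a submonoid of the finite group $H_2(B\Gamma)$, hence a subgroup. By the previous paragraph, $\kappa$ descends to a character of this subgroup. Extend it to a character of $H_2(B\Gamma)$. Adding a $2$-cocycle to $y$ multiplies $\eta'_\beta$, on each $\sigma$-line, by the value of the corresponding character on $\sigma_*[\Sigma]$. We may therefore choose $y$ so that $\eta'_\beta=\eta_\beta$ on smooth surfaces. By naturality they then agree on all of $\Cobor$.

\emph{Step 5: conclusion.} Carry out Steps 2--4 for one index in each orbit, and let $Z'$ be the sum of the resulting theories $Z_{E,\omega_E}$. Transport the identification of $Z_j$ with the base summand by $\eta_{\alpha^k}$ and $\eta'_{\alpha^k}$, for $0\leq k<q$. This gives an isomorphism between the restrictions of $Z$ and $Z'$ to $\Cobor$. Since $\eta_{\alpha^q}=\eta'_{\alpha^q}$ on $Z_j$, it intertwines $\eta_\alpha$ with $\eta'_\alpha$.

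Let $W$ be a closed connected cobordism in $\Cob_p^3$. If $\chi$ is trivial, then $W$ comes from $\Cobor$, and $Z(W)=Z'(W)$. Otherwise the image of $\chi$ is topologically generated by some $\beta=\alpha^{p^r}$. Both theories are continuous, so Proposition \ref{Prop:approx}(2), with $n$ large, gives a morphism $V$ of $\Cobor$ with
\[
Z(W)=\tr\big(Z(V)\eta_\beta\big)=\tr\big(Z'(V)\eta'_\beta\big)=Z'(W).
\]
So the unitary theories $Z$ and $Z'$ agree on all closed cobordisms. By Lemma \ref{Lem:Tannaka} they are isomorphic on the whole of $\Cob^3_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Main}]
In (1) we have $Z\cong Z_{E,\omega}$ with $E=\Gamma\rtimes\UU$, and $Z(S^3)=1/|\Gamma|$. For a given order there are finitely many groups $\Gamma$ and finitely many actions of $\UU$. Each $H^3(E;\QQ_p/\ZZ_p(1))$ is finite, by the Wang sequence.

For (2), the Turaev--Viro theory is simple and unitary, with $D=\dim\mathcal A$. If it extends, it is $p$-local, and Proposition \ref{Prop:powers} applies. For $SU(2)$ at level $r-2\geq1$ the dimension is $r/(2\sin^2(\pi/r))$. This is rational only for $r=3,4,6$, where it equals $2,4,12$.
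\end{proof}

\subsection{Explicit formulas for global fields}
Let $Z$ be any simple continuous unitary TQFT on $\Cob^3_p$, and let $(E,\omega)$ be a gauge datum for it. We spell out Theorem \ref{Thm:Main} for Example \ref{Exm:fields}. Below, a \emph{lift} is a continuous homomorphism to $E$ lifting the cyclotomic character.

For a connected smooth projective curve $X$ over $\FF_q$, with $q\equiv1\bmod p$,
\[
Z(X)=\frac1{|\Gamma|}\sum_{\text{lifts }\rho:\pi_1X\to E}\psi\langle\rho^*\omega,[X]\rangle .
\]

For a local field, $Z(BG_v)$ is the space of $\Gamma$-equivariant sections of the line bundle $\mathcal L$ on the finite set of lifts $\rho_v:G_v\to E$.

For a number field, $G_S$ has cohomological dimension at most two. So for each lift $\rho:G_S\to E$ the cocycle $\rho^*w$ has a trivialization. Restricting it to the groups $G_v$ gives a unit vector $\mathrm{CS}(\rho)\in\bigotimes_{v\in S}\mathcal L(BG_v,\rho|_{G_v})$, which by reciprocity does not depend on the trivialization. This is Kim's Chern--Simons functional \cite{Ki}, with twisted coefficients. The vector that $Z$ attaches to $\mathcal O_{K,S}$ is the section
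\[
(\rho_v)_{v\in S}\longmapsto\frac1{|\Gamma|}\sum_{\text{lifts }\rho:G_S\to E}\ \sum_{\substack{g\in\Gamma^S\\ g_v\rho|_{G_v}g_v^{-1}=\rho_v}}g\cdot\mathrm{CS}(\rho).
\]
A single gauge datum serves for all $X$, $K$ and $S$.

\appendix
\section{Unitary theories and their closed values}\label{App}

\begin{proof}[Proof of Lemma \ref{Lem:Tannaka}]
Let $f$ be a formal linear combination of parallel morphisms. The categorical trace of $f^\dagger f$ is a linear combination of endomorphisms of the unit. Hence
\[
\tr\big(Z(f)^*Z(f)\big)=\tr\big(Z'(f)^*Z'(f)\big),
\]
and so $Z(f)=0$ if and only if $Z'(f)=0$.

Linearize the category, divide by this common kernel, and adjoin finite direct sums and images of idempotents. In the resulting category every endomorphism algebra is a corner of a finite dimensional $C^*$-algebra, so it is semisimple. The category is therefore semisimple abelian. It is rigid symmetric monoidal, and its unit has endomorphism ring $\CC$. Both $Z$ and $Z'$ induce fiber functors on it.

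The tensor isomorphisms between two fiber functors form a torsor under an affine group scheme \cite[Theorem 3.2]{DM}. Over an algebraically closed field every such torsor has a point \cite{Wib}. A point of this torsor restricts to an isomorphism $Z\cong Z'$.
\end{proof}

\begin{thebibliography}{CKKPY}
\bibitem[At]{At} M. Atiyah, \emph{Topological quantum field theories}, Publ. Math. IH\'ES 68 (1988).
\bibitem[BG]{BG} O. Ben-Bassat and N. Gropper, \emph{Arithmetic field theory via pro-$p$ duality groups}, arXiv:2504.19078.
\bibitem[CKKPY]{CKKPY} H.-J. Chung, D. Kim, M. Kim, J. Park and H. Yoo, \emph{Arithmetic Chern--Simons theory II}, in: $p$-adic Hodge Theory, Simons Symposia, Springer, 2020.
\bibitem[CGO]{CGO} T. Cochran, A. Gerges and K. Orr, \emph{Dehn surgery equivalence relations on 3-manifolds}, Math. Proc. Cambridge Philos. Soc. 131 (2001).
\bibitem[DM]{DM} P. Deligne and J. S. Milne, \emph{Tannakian categories}, in: Lecture Notes in Math. 900, Springer, 1982.
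\bibitem[DW]{DW} R. Dijkgraaf and E. Witten, \emph{Topological gauge theories and group cohomology}, Comm. Math. Phys. 129 (1990).
\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Group-theoretical properties of nilpotent modular categories}, arXiv:0704.0195.
\bibitem[DJ]{DJ} B. Durhuus and T. Jonsson, \emph{Classification and construction of unitary topological field theories in two dimensions}, J. Math. Phys. 35 (1994).
\bibitem[FQ]{FQ} D. Freed and F. Quinn, \emph{Chern--Simons theory with finite gauge group}, Comm. Math. Phys. 156 (1993).
\bibitem[Ha]{Ha} P. Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. 7 (1936).
\bibitem[HKM]{HKM} H. Hirano, J. Kim and M. Morishita, \emph{On arithmetic Dijkgraaf--Witten theory}, arXiv:2106.02308.
\bibitem[Ki]{Ki} M. Kim, \emph{Arithmetic Chern--Simons theory I}, arXiv:1510.05818.
\bibitem[Lu]{Lu} J. Lurie, \emph{Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory}, 2011.
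\bibitem[MW]{MW} J. McNamara and Z. Wang, \emph{Wormholes as red herrings: reflection positivity and the reconstruction of unitary quantum field theories}, arXiv:2607.01322.
\bibitem[Mi]{Mi} J. S. Milne, \emph{Arithmetic Duality Theorems}, 2nd ed., 2006.
\bibitem[Mo]{Mo} F. Morel, \emph{Ensembles simpliciaux profinis et interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France 124 (1996).
\bibitem[Mor]{Mor} M. Morishita, \emph{Knots and Primes}, Springer, 2012.
\bibitem[M\"u]{Mu} M. M\"uger, \emph{On the structure of modular categories}, Proc. London Math. Soc. 87 (2003).
\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.
\bibitem[Sa]{Sa} S. Sawin, \emph{Direct sum decompositions and indecomposable TQFTs}, J. Math. Phys. 36 (1995).
\bibitem[SW]{SW} W. Sawin and M. M. Wood, \emph{Finite quotients of 3-manifold groups}, Invent. Math. 237 (2024).
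\bibitem[Tu1]{Tu1} V. Turaev, \emph{Nilpotent homotopy types of closed 3-manifolds}, in: Lecture Notes in Math. 1060, Springer, 1984.
\bibitem[Tu2]{Tu2} V. Turaev, \emph{Quantum Invariants of Knots and 3-Manifolds}, de Gruyter, 1994.
\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Poincar\'e complexes I}, Ann. of Math. 86 (1967).
\bibitem[Wib]{Wib} M. Wibmer, \emph{A remark on torsors under affine group schemes}, Transform. Groups.
\bibitem[Wil]{Wil} G. Wilkes, \emph{Relative cohomology theory for profinite groups}, J. Pure Appl. Algebra 223 (2019).
\end{thebibliography}
\end{document}
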